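\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mk}{\mathrm k}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\id}{\operatorname{id}}

\title[Elementary counterexamples to generalized degeneration]
{Elementary counterexamples to generalized Hodge-to-de Rham degeneration}
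\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Efimov's theorem that Kontsevich's two generalized degeneration conjectures, for smooth and for proper DG algebras, are false. Both counterexamples are written down explicitly, over any field. The smooth one is given by generators and differentials, and is detected by an Euler characteristic. The proper one is a triangular matrix DG algebra with $9$-dimensional cohomology, whose minimal model has a non-zero supertrace of $\mu_3.$

In characteristic zero we recover the two known consequences: a homotopically finitely presented DG category need not have a smooth categorical compactification, and a proper DG category need not embed into a smooth and proper one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic zero, the Hodge-to-de Rham spectral sequence of a smooth and proper variety has no non-zero differentials; see \cite{DI} for an algebraic proof. For a DG algebra, differential forms are replaced by Hochschild homology, and the de Rham differential by the Connes--Tsygan operator $B:HH_n\to HH_{n+1}.$ Degeneration in this setting is a theorem of Kaledin.

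\begin{theo}\label{th:Kaledin}\cite[Theorem 5.4]{Ka} For a smooth and proper DG algebra over a field of characteristic zero, all differentials of the Hochschild-to-cyclic spectral sequence vanish. In particular, $B$ acts by zero on Hochschild homology.\end{theo}

Kontsevich suggested that a part of this statement survives when only one of the two hypotheses is kept. We take the formulations from \cite{E1}. A proper DG algebra $E$ over a field $\mk$ carries Shklyarov's pairing $\langle\cdot,\cdot\rangle$ between $HH_\bullet(E)$ and $HH_\bullet(E^{op})$ \cite{S}. For a smooth DG algebra $A,$ the diagonal bimodule $I_A$ has a Chern character $\ch(I_A)\in HH_\bullet(A)\otimes HH_\bullet(A^{op}).$ We write $\delta$ for both boundary maps $HC_n\to HH_{n+1}$ and $HH_n\to HC^-_{n+1}.$

\begin{conj}\label{conj:proper} If $E$ is proper, then $\langle a,\delta(c)\rangle=0$ for all $a\in HH_\bullet(E)$ and $c\in HC_\bullet(E^{op}).$\end{conj}

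\begin{conj}\label{conj:smooth} If $A$ is smooth, then $(\id\otimes\delta)\ch(I_A)=0$ in $HH_\bullet(A)\otimes HC^-_\bullet(A^{op}).$\end{conj}

A {\it smooth categorical compactification} of a DG category is a presentation of it, up to Morita equivalence, as a quotient $\cC/\cS$ of a smooth and proper DG category $\cC.$ To\"en asked the following.

\begin{ques}\label{ques:Toen} Does every homotopically finitely presented DG category have a smooth categorical compactification?\end{ques}

Efimov \cite{E1} showed that both conjectures fail and that the answer to the question is negative. Our purpose is to give a simpler proof of these results, in the following form.

\begin{theo}\label{th:main} Let $\mk$ be a field.

1) There is a homotopically finitely presented DG algebra $A$ for which Conjecture \ref{conj:smooth} fails. If $\operatorname{char}\mk=0,$ then $\Perf(A)$ has no smooth categorical compactification.

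2) There is a proper DG algebra $E$ for which Conjecture \ref{conj:proper} fails. It has a minimal $A_\infty$-model containing elements $x,y$ of degrees $0,1$ with $\str(v\mapsto\mu_3(x,v,y))\ne0,$ and this model can be taken of dimension $9$ or $10.$ If $\operatorname{char}\mk=0,$ then $\Perf(E)$ has no categorical resolution in the sense of \cite{KL}: it admits no quasi-fully-faithful functor to a smooth and proper DG category.\end{theo}

Conjecture \ref{conj:smooth} is a special case of \cite[Conjecture 1.3]{E2}, so the latter fails as well.

Let us compare the argument with that of \cite{E1}, whose statements we number as in the arXiv version. The smooth example of \cite{E1} starts from the graph of the embedding $\operatorname{Spec}\mk[x]/x^2\to\mathbb A^1.$ Its Chern character is computed from the localization sequences in K-theory and Hochschild homology. It is then transported to a homotopically finitely presented algebra by means of an elliptic curve and a gluing theorem; the reduction in \cite{E2} gives another, non-explicit, way to do this. We keep Efimov's basic idea, which is to exploit the form $d_{dR}x\ne0$ on the dual numbers. In Section \ref{sec:smooth} we write down the algebra directly, using the telescope of one homotopy idempotent, and we check that a certain complex has Euler characteristic $1.$ Neither higher K-theory nor geometry is needed. Such telescopes are familiar from Wall's finiteness obstruction, whose DG version is discussed in \cite{E3}.

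The proper example of \cite{E1} is glued from $\mk[x]/x^6$ and $\mk[y]/y^3$ along an $A_\infty$-bimodule. The existence of this bimodule is deduced from a factorization theorem for nilpotent cohomology classes \cite[Theorem 6.3]{E1}, the relevant part of which is proved by equivariant obstruction theory. The pairing is then evaluated by a general formula for $A_\infty$-bimorphisms. In Section \ref{sec:proper} we observe that there is an ordinary DG bimodule with the required property. Its ingredients are already in the proof of \cite[Lemma 6.5]{E1}, where they serve to compute an Ext algebra: they are the periodic resolution of $\mk$ over $\mk[y]/y^3$ and its endomorphism $\widetilde{v_1}.$ The new point is that this endomorphism is nilpotent on the chain level. This removes the need for the factorization theorem, which we do not reprove, and the pairing can be evaluated in a few lines. The same formulas work for $\mk[x]/x^4$ and $\mk[y]/y^4,$ which lowers the dimension from $10$ to $9.$

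Sections \ref{sec:smooth} and \ref{sec:proper} do not depend on each other. Theorem \ref{th:Kaledin} is used only for the assertions on compactifications and resolutions. That step is the same as in \cite{E1}, and we include its proof.

\section{Preliminaries on DG algebras}

We use the terminology of \cite{Ke1}. Gradings are cohomological, unadorned tensor products are over $\mk,$ and $\Perf(A)$ is the DG category of perfect right $A$-modules. We put $\cO=\mk[x],$ with $|x|=0.$ In DG $\cO$-algebras, and in bimodules over $\cO$-algebras, the element $x$ is required to be central. Smoothness, homotopy finiteness and Hochschild homology are always taken over $\mk.$

Let $\Lambda$ be $\mk$ or $\cO.$ A {\it finite cell $\Lambda$-algebra} is a DG $\Lambda$-algebra whose underlying graded algebra is a free associative algebra $\Lambda\langle g_1,\dots,g_r\rangle,$ with $dg_i\in\Lambda\langle g_1,\dots,g_{i-1}\rangle.$ A DG algebra $A$ is {\it homotopically finitely presented} if it is a retract of a finite cell $\mk$-algebra in the homotopy category of DG $\mk$-algebras. In this case $\Perf(A)$ is a homotopically finitely presented DG category and $A$ is smooth \cite[Corollary 2.12, Proposition 2.14]{TV}.

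The following routine lemma allows us to work with a central variable.

\begin{lemma}\label{lem:central} Every finite cell $\cO$-algebra $F$ is quasi-isomorphic to a finite cell $\mk$-algebra.\end{lemma}

\begin{proof} By induction on the number of generators, we construct a finite cell $\mk$-algebra $G$ with first generator $x,$ and a surjective quasi-isomorphism $q:G\to F$ with $q(x)=x.$ For $F=\cO$ take $G=F.$

Suppose that $q$ is given, and let $F'$ be obtained from $F$ by adding a generator $g.$ Lift $dg$ to a cycle $c\in G.$ The cycle $xc-cx$ lies in the acyclic complex $\ker q,$ so it equals $db$ for some $b\in\ker q.$ Define $G'=G\langle g,g'\rangle$ and extend $q$ to a surjection $G'\to F'$ by
$$dg=c,\qquad dg'=xg-gx-b,\qquad q(g)=g,\qquad q(g')=0.$$
Filter both algebras by the number of letters $g,g'$ in a word. Up to a shift, the $j$-th graded piece of $G'$ is the Koszul complex of $j$ commuting operators on $G^{\otimes(j+1)}.$ It maps quasi-isomorphically to the Koszul complex of $x_0-x_1,\dots,x_{j-1}-x_j$ on $F^{\otimes(j+1)},$ where $x_i$ is $x$ acting on the $i$-th factor. Since $F^{\otimes(j+1)}$ is degreewise free over $\mk[x_0,\dots,x_j],$ the latter complex resolves $F^{\otimes_\cO(j+1)}.$ Up to the same shift, this is the $j$-th graded piece of $F'.$ Hence $G'\to F'$ is a quasi-isomorphism.\end{proof}

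For a closed degree zero endomorphism $\varphi$ of a DG module $L,$ the {\it telescope} $\Tel(\varphi)$ is the cone of the endomorphism of $\bigoplus_{i\geq0}L$ given by $l_i\mapsto l_i-\varphi(l)_{i+1}.$ The subscript indicates the summand. We will use the splitting of idempotents due to B\"okstedt and Neeman \cite[Section 3]{BN}: if $\varphi^2$ is homotopic to $\varphi,$ then there is a homotopy equivalence
\begin{equation}\label{eq:splitting}\Tel(\varphi)\oplus\Tel(1-\varphi)\to L.\end{equation}

\section{Preliminaries on Hochschild homology, traces and pairings}

The facts in this section are standard, see \cite{Lo, Ke2, S}. We write normalized Hochschild chains as $a_0[a_1|\dots|a_n];$ only $n\leq1$ will occur in computations. We have $B(a)=\pm1[a].$ Hochschild homology, together with $B,$ is Morita invariant and functorial for quasi-functors. The shuffle product gives a natural K\"unneth isomorphism $HH_\bullet(A_1)\otimes HH_\bullet(A_2)\cong HH_\bullet(A_1\otimes A_2).$ Both compositions
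$$HH_n\to HC_n\xrightarrow{\delta}HH_{n+1},\qquad HH_n\xrightarrow{\delta}HC^-_{n+1}\to HH_{n+1}$$
are equal to $B.$ It is therefore enough to disprove the two conjectures with $B$ in place of $\delta.$

A closed degree zero endomorphism $f$ of $M\in\Perf(A)$ is a Hochschild cycle of $\Perf(A).$ Its class $\tr(f)\in HH_0(A)$ depends only on the isomorphism class of the pair $(M,f)$ in the derived category, and $\ch(M)=\tr(\id_M).$ Traces are compatible with quasi-functors and with external tensor products. For a bounded complex of finitely generated free modules over a commutative algebra, $\tr$ is the usual supertrace.

A complex $M$ with finite-dimensional total cohomology is an object of $\Perf(\mk),$ so it defines a map
$$\tau_M:HH_\bullet(\End_\mk(M))\to HH_\bullet(\Perf(\mk))=\mk.$$
This map sends a closed degree zero endomorphism to its supertrace on $H^\bullet(M).$ It is additive: on the Hochschild homology of $\End_\mk(M_1)\times\End_\mk(M_2),$ the map $\tau_{M_1\oplus M_2}$ is the sum of $\tau_{M_1}$ and $\tau_{M_2},$ composed with the two projections.

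For a proper DG algebra $E,$ the pairing $\langle\cdot,\cdot\rangle$ is the composition
$$HH_\bullet(E)\otimes HH_\bullet(E^{op})\cong HH_\bullet(E\otimes E^{op})\to HH_\bullet(\End_\mk(E))\xrightarrow{\tau_E}\mk.$$
Let $x,y\in E$ be closed of degrees $0$ and $1,$ viewed as classes in $HH_0(E)$ and $HH_{-1}(E^{op}).$ The shuffle product of $x$ and $1[y]$ has the single term $(x\otimes1)[1\otimes y].$ Thus
\begin{equation}\label{eq:pairing}\langle x,B(y)\rangle=\pm\tau_E(X[Y]),\qquad\text{where } X(v)=xv,\quad Y(v)=(-1)^{|v|}vy.\end{equation}

\section{A counterexample to Conjecture \ref{conj:smooth}}
\label{sec:smooth}

We begin with the link to Question \ref{ques:Toen}, following \cite[Proposition 5.1]{E1}.

\begin{prop}\label{prop:compactification} Let $\operatorname{char}\mk=0,$ and let $A$ be a smooth DG algebra such that $\Perf(A)$ has a smooth categorical compactification. Then $(\id\otimes B)\ch(I_A)=0.$\end{prop}

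\begin{proof} Let $Q:\cC\to\cC'=\cC/\cS$ be the quotient functor of a compactification. Restriction along $Q$ is fully faithful on derived categories \cite[Theorem 1.6.2]{Dr}, that is, $\cC'\otimes^\bL_\cC\cC'\simeq\cC'.$ So extension of scalars along $Q\otimes Q^{op}$ takes $I_\cC$ to $I_{\cC'},$ and $(\id\otimes B)\ch(I_A)$ is the image of $(\id\otimes B)\ch(I_\cC).$ The latter class is zero by Theorem \ref{th:Kaledin}.\end{proof}

Next we extract a numerical consequence of Conjecture \ref{conj:smooth}. Put $D=\cO/x^2.$ For a perfect complex $M$ over $D,$ let $\chi(M)$ be the alternating sum of the ranks in a finite free model of $M.$ The proof below is a variant of the description of maps on Hochschild homology by Chern characters of kernels \cite{S}. The use of traces of nilpotent endomorphisms as an obstruction goes back to Lenzing \cite{Le}.

\begin{lemma}\label{lem:Euler} Let $A$ be a DG $\cO$-algebra which is smooth over $\mk,$ let $\pi:A\to D$ be a morphism of DG $\cO$-algebras, and let $K$ be a left DG $A$-module with $\dim_\mk H^\bullet(K)<\infty.$ Then $M=D\otimes^\bL_AK$ is perfect over $D.$ If $\chi(M)\ne0$ in $\mk,$ then $(\id\otimes B)\ch(I_A)\ne0.$\end{lemma}

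\begin{proof} Since $x$ is central, $K$ is a left module over $\cO\otimes A.$ Tensoring with $K$ defines a functor $\Phi:\Perf(\cO\otimes A)\to\Perf(\mk).$ Together with extension of scalars along $\pi:A^{op}\to D^{op}=D,$ it gives a functor
$$\Perf(\cO\otimes A\otimes A^{op})\to\Perf(D).$$
This functor takes $\cO\otimes I_A$ to $D\otimes_A^\bL A\otimes^\bL_AK=M,$ so $M$ is perfect. It takes the endomorphism $x\otimes\id,$ whose trace is $x\otimes\ch(I_A),$ to multiplication by $x$ on $M,$ whose trace is $\chi(M)x.$ Define $\lambda:HH_\bullet(A)\to\mk$ by $\lambda(\alpha)=\Phi_*(x\otimes\alpha).$ Naturality of the K\"unneth isomorphism gives
$$\chi(M)\,x=(\lambda\otimes\pi_*)\ch(I_A)\quad\text{in }HH_0(D)=D.$$
Applying $B,$ we get $\chi(M)B(x)=(\lambda\otimes\pi_*)(\id\otimes B)\ch(I_A).$ Finally, $B(x)=\pm d_{dR}x$ is non-zero in $HH_1(D)=\Omega^1_{D/\mk}=(D/2xD)\,d_{dR}x.$\end{proof}

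Now we define the example. Let
$$A=\cO\langle t,y,u,v,z_0,z_1,\dots,w_0,w_1,\dots\rangle,$$
with $|t|=|w_i|=-1,$ $|v|=|z_i|=0,$ $|y|=|u|=1,$ and
\begin{equation}\label{eq:A}\begin{gathered}
dt=x^2,\qquad dy=0,\qquad du=y^2,\qquad dv=yty+x^2u-y,\\
dz_i=0,\qquad dw_i=z_i-(z_{i+1}t-tz_{i+1})y.\end{gathered}\end{equation}
We have $d^2=0,$ because $d(yty)=-x^2y^2$ and $d(z_it-tz_i)=0.$

\begin{theo}\label{th:smooth} 1) The DG algebra $A$ is homotopically finitely presented, and in particular smooth.

2) We have $(\id\otimes B)\ch(I_A)\ne0,$ so Conjecture \ref{conj:smooth} fails for $A.$

3) If $\operatorname{char}\mk=0,$ then $\Perf(A)$ has no smooth categorical compactification.\end{theo}

\begin{proof} 1) Let $R=\cO\langle t,y,u,v\rangle\subset A,$ and let $L=RzR\cong R\otimes_\cO R$ be the free bimodule on a closed generator $z$ of degree zero. The element $c=zt-tz$ is closed of degree $-1.$ Hence $\varphi(z)=cy$ defines a closed degree zero endomorphism of the bimodule $L.$ We have $\varphi^2(z)=cyty-tcy^2,$ and
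$$d(cv+tcu)=-c(yty+x^2u-y)+x^2cu+tcy^2=\varphi(z)-\varphi^2(z).$$
So $\varphi^2$ is homotopic to $\varphi.$

Put $N=\Tel(\varphi)$ and $N'=\Tel(1-\varphi).$ The second line of \eqref{eq:A} says exactly that $A$ is the tensor algebra $T_R(N).$ It is thus a retract of $T_R(N\oplus N').$ The homotopy equivalence \eqref{eq:splitting} induces homotopy equivalences on all tensor powers over $R,$ and hence a quasi-isomorphism
$$T_R(N\oplus N')\to T_R(L)=\cO\langle t,y,u,v,z\rangle.$$
The target is a finite cell $\cO$-algebra, and we conclude by Lemma \ref{lem:central}.

2) Let $\pi:A\to D$ be the morphism of DG $\cO$-algebras which sends all the generators to zero. Let $K=\cO a_0\oplus\cO a_1,$ with $|a_0|=0,$ $|a_1|=-1$ and $da_1=x^2a_0.$ Its cohomology is two-dimensional. We let $A$ act on $K$ by
$$ta_0=a_1,\qquad ta_1=0,\qquad ya_0=0,\qquad ya_1=a_0,$$
with the other generators acting by zero. On $K$ we have $d=x^2y,$ $ty+yt=1,$ $y^2=0$ and $yty=y,$ so the action is compatible with \eqref{eq:A}. By Lemma \ref{lem:Euler}, it suffices to show that $\chi(D\otimes^\bL_AK)=1.$

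We use the standard resolution for a free algebra. The kernel $\Omega$ of the multiplication $A\otimes_\cO A\to A$ is the free graded bimodule on the elements $\partial g,$ where $g$ runs over the generators and $\partial$ is the derivation $a\mapsto a\otimes1-1\otimes a.$ We have $d(\partial g)=\partial(dg).$ Each $dg$ involves only earlier generators, so the cone of $\Omega\otimes_AK\to A\otimes_\cO K$ is a semi-free resolution of $K.$ Therefore
$$D\otimes^\bL_AK\simeq\Cone\Bigl(\bigoplus_g\partial g\otimes\bar K\to\bar K\Bigr),\qquad\bar K=K/x^2K=Da_0\oplus Da_1.$$
The complex $\bar K$ has zero differential, and $\chi(\bar K)=0.$ The differential of the direct sum is $\partial g\otimes a\mapsto\partial(dg)\otimes a.$ Since $\pi$ kills the generators, it is computed by the rules $\partial(1)=0$ and $\partial(g_1g_2\cdots g_r)\otimes a=\partial g_1\otimes g_2\cdots g_ra.$

The summands with $g\in\{t,y,u,v\}$ form a subcomplex $U.$ As a graded module it consists of four shifted copies of $\bar K,$ so $\chi(U)=0.$ The remaining summands form a complementary subcomplex $U',$ in which
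$$d(\partial z_i\otimes a)=0,\qquad d(\partial w_i\otimes a)=\partial z_i\otimes a-\partial z_{i+1}\otimes tya.$$
So $U'$ is the telescope of the operator $ty$ on $\bar K.$ This operator is the projector onto $Da_1,$ whence $U'\simeq Da_1$ and $\chi(U')=-1.$ Altogether,
$$\chi(D\otimes^\bL_AK)=\chi(\bar K)-\chi(U)-\chi(U')=1.$$

3) Combine 2) with Proposition \ref{prop:compactification}.\end{proof}

\section{A counterexample to Conjecture \ref{conj:proper}}
\label{sec:proper}

Categorical resolutions enter through the following statement, as in \cite[Proposition 6.1]{E1}.

\begin{prop}\label{prop:resolution} Let $\operatorname{char}\mk=0,$ and let $E$ be a proper DG algebra with a quasi-fully-faithful functor $F:\Perf(E)\to\cC,$ where $\cC$ is smooth and proper. Then $\langle a,B(b)\rangle=0$ for all $a\in HH_\bullet(E)$ and $b\in HH_\bullet(E^{op}).$\end{prop}

\begin{proof} The pairing of a proper DG category is the map on Hochschild homology induced by its Hom bifunctor, with values in $\Perf(\mk).$ Since $F$ preserves this bifunctor, we have $\langle a,B(b)\rangle=\langle F_*a,B(F^{op}_*b)\rangle.$ The right-hand side is zero by Theorem \ref{th:Kaledin}.\end{proof}

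Let $(m,n)$ be either $(4,4)$ or $(3,6).$ Consider the associative graded algebras with zero differential
$$S_1=\mk[x]/x^n,\qquad S_2=\mk[y]/y^m,\qquad|x|=0,\quad|y|=1.$$
Let $P=\bigoplus_{i\geq0}e_iS_2$ be the free graded right $S_2$-module with $|e_i|=(m-2)\lfloor i/2\rfloor,$ and put $e_i=0$ for $i<0.$ Define an $S_2$-linear operator $x$ of degree zero on $P$ by
\begin{equation}\label{eq:x}xe_{2i+1}=e_{2i},\qquad xe_{2i}=e_{2i-1}y^{m-2}.\end{equation}
Then
\begin{equation}\label{eq:x^2}x^2e_i=e_{i-2}y^{m-2}\quad\text{for all }i.\end{equation}
In both cases $(m-2)n/2=m,$ so \eqref{eq:x^2} gives $x^ne_i=e_{i-n}y^m=0.$ Thus $P$ is an $S_1$-$S_2$-bimodule. We put
$$d(p)=xpy,\qquad p\in P.$$
This map commutes with both actions, and $d^2(p)=x^2py^2=0$ by \eqref{eq:x^2}. So $P$ is a DG bimodule. Explicitly, $de_{2i+1}=e_{2i}y$ and $de_{2i}=e_{2i-1}y^{m-1}.$ This is the periodic resolution of $\mk$ over $S_2,$ so $H^\bullet(P)=\mk e_0.$

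\begin{theo}\label{th:proper} Consider the DG algebra
$$E=\begin{pmatrix}S_1&P\\0&S_2\end{pmatrix}.$$
It is proper, with cohomology of dimension $m+n+1,$ that is, $9$ or $10.$

1) We have $\langle x,B(y)\rangle=\pm1,$ so Conjecture \ref{conj:proper} fails for $E.$

2) There is a minimal $A_\infty$-model of $E$ in which $\str(v\mapsto\mu_3(x,v,y))=\pm1.$

3) If $\operatorname{char}\mk=0,$ then $\Perf(E)$ has no categorical resolution.\end{theo}

\begin{proof} 1) The operators $X$ and $Y$ of \eqref{eq:pairing} preserve the decomposition $E=S_1\oplus P\oplus S_2.$ Moreover, $Y=0$ on $S_1$ and $X=0$ on $S_2.$ By additivity,
$$\langle x,B(y)\rangle=\pm\tau_P(X[Y]).$$
Since $H^\bullet(P)$ is concentrated in degree zero, we have $H^1(\End_\mk(P))=0.$ So on $P$ we can write $Y=dh-hd$ for some $\mk$-linear operator $h$ of degree zero. The Hochschild boundary of $X[h]$ is $\pm X[Y]\pm(Xh-hX).$ Therefore $\tau_P(X[Y])$ is, up to sign, the scalar by which the closed operator $Xh-hX$ acts on $H^\bullet(P)=\mk e_0.$

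To find this scalar, note that $P^0=\mk e_0\oplus\mk e_1$ and $d(he_0)=Ye_0=e_0y=de_1.$ Hence $he_0\in e_1+\mk e_0.$ As $Xe_0=0$ and $Xe_1=e_0,$ we obtain
$$(Xh-hX)e_0=e_0.$$

2) As a complex, $E=H\oplus P',$ where $H=S_1\oplus\mk e_0\oplus S_2$ has zero differential, and $P'$ is the acyclic complex spanned by the monomials $e_iy^j\ne e_0.$ Let $\rho:E\to H$ be the projection. Choose a contracting homotopy $\eta$ of $P'$ with $\eta^2=0,$ and extend it by zero on $H.$ Necessarily $\eta(e_0y)=e_1.$ Homotopy transfer \cite{Kad, Me} gives a minimal model of $E$ on $H,$ with
$$\mu_3(a,b,c)=\pm\rho(\eta(ab)c)\pm\rho(a\,\eta(bc)).$$
For $v\in S_1\oplus S_2$ both $xv$ and $vy$ lie in $H,$ so $\mu_3(x,v,y)=0.$ For the remaining basis vector we get $\mu_3(x,e_0,y)=\pm\rho(xe_1)=\pm e_0.$

3) Combine 1) with Proposition \ref{prop:resolution}.\end{proof}

Theorems \ref{th:smooth} and \ref{th:proper} together prove Theorem \ref{th:main}.

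\begin{remark} The image of $\eta$ lies in the ideal $P,$ so the transferred operations $\mu_j$ with $j\geq3$ take values in $\mk e_0.$ Hence $\mk\cdot1\oplus xS_1\oplus\mk e_0\oplus yS_2$ is an $A_\infty$-subalgebra of $H,$ on which the supertrace of $\mu_3(x,-,y)$ is still $\pm1.$ For $(m,n)=(4,4)$ it has dimension $8.$\end{remark}

\end{document}
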